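\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage{fullpage}

\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\RP}{\mathsf{RP}}
\newcommand{\APX}{\mathsf{APX}}
\newcommand{\maxprob}{\textsc{Maximum $\LL$-Free Subset}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\lp}{lp}
\DeclareMathOperator{\Inf}{Inf}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem*{problem}{Problem}

\title{On the complexity of approximating the largest solution-free subset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\LL$ be a linear equation in at least three variables. Computing the size of the largest $\LL$-free subset of a given set of integers is known to be $\NP$-hard and $\APX$-hard. We determine the threshold for constant-factor approximation, for every such equation. For sum-free subsets it is exactly $2$. For any equation that is not translation-invariant it is the integrality gap of a natural linear program. For translation-invariant equations, including those defining progression-free and Sidon sets, no constant ratio is possible unless $\NP=\RP$. The lower bounds come from turning a hypergraph of bounded degree into a set of integers with almost the same independence ratio. The finite thresholds also rely on the recently proved Unique Games Theorem.
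\end{abstract}
\maketitle

\section{Introduction}

Sum-free sets, progression-free sets and Sidon sets are the sets of integers with no non-trivial solution to $x+y=z$, to $x+z=2y$ and to $x+y=z+w$ respectively. Much is known about how large a subset of these kinds \emph{every} set of $n$ integers must contain. The problem of computing the answer for a \emph{given} set was first studied by Meeks and Treglown~\cite{MT}. They proved that it is $\NP$-complete for the equations $a_1x_1+\dots+a_kx_k=by$ with positive coefficients and $k\ge2$, and $\APX$-hard when $k=2$. Edwards and Noble~\cite{EN} extended both results to all solvable linear equations in at least three variables. To our knowledge these are the strongest results to date, and they exclude only approximation ratios close to $1$. For sum-free subsets the best known ratio was the trivial value $3$ noted in~\cite{MT}, and for progression-free subsets a constant ratio had not been ruled out.

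In this paper we find the approximation threshold for every equation $\LL$ in $\ell\ge3$ variables. If $\LL$ is not translation-invariant, the threshold is the integrality gap $\rho(\LL)$ of a linear program: every larger ratio can be achieved, and no smaller one can unless $\PP=\NP$ (see Theorem~\ref{thm:main}). For sum-free sets $\rho(\LL)=2$. Indeed, a simple algorithm finds a sum-free subset of at least half the optimal size (see Section~\ref{sec:alg}), while it is $\NP$-hard to decide whether a set $A$ has a sum-free subset of size at least $(2/3-\eps)|A|$ or none larger than $(1/3+\eps)|A|$. More generally, the threshold for $(k,k')$-sum-free sets is $k+k'-1$ (see Corollary~\ref{cor:kl}). If $\LL$ is translation-invariant, no constant ratio can be achieved unless $\NP=\RP$; for many equations, including the Sidon equation, the conclusion is $\PP=\NP$ (see Theorem~\ref{thm:invariant}).

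The reductions in~\cite{MT,EN} spend new integers on each edge of a graph or hypergraph. These integers dominate the size of an optimal solution, so little of any gap survives. Our main tool (see Section~\ref{sec:construction}) spends nothing on the edges. It replaces each vertex by a large set of integers, and it preserves the independence ratio up to an arbitrarily small error.

We first collect the results we need on solution-free sets in Section~\ref{sec:background}, and on computational complexity in Section~\ref{sec:complexity}.

\subsection{Background on solution-free sets}\label{sec:background}

Throughout, $\LL$ is a fixed equation
\[
c_1x_1+\dots+c_\ell x_\ell=b,
\]
where $\ell\ge3$, $b\in\Z$ and the $c_i$ are non-zero integers. (The two-variable problem is in $\PP$ by~\cite{MT}.) Put $\bar c:=c_1+\dots+c_\ell$; changing signs, we assume that $\bar c\ge0$. The equation is \emph{translation-invariant} if $\bar c=b=0$. A solution is \emph{trivial} if, for each integer, the coefficients of the variables taking that value sum to zero. Only translation-invariant equations have trivial solutions. A set is \emph{$\LL$-free} if it contains no non-trivial solution. Following Ruzsa~\cite{ruzsa}, a translation-invariant equation has \emph{genus one} if no proper non-empty subfamily of its coefficients sums to zero, and \emph{genus at least two} otherwise.

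For a finite non-empty set $A\subseteq\Z$, let $\opt(A)$ be the size of its largest $\LL$-free subset and put $\alpha(A):=\opt(A)/|A|$. If $\bar c\ne0$ then $b/\bar c$ lies in no $\LL$-free set and can be discarded. We call $A$ \emph{admissible} if $\bar c=0$ or $b/\bar c\notin A$, and write $\kappa(\LL)$ for the infimum of $\alpha(A)$ over admissible sets.

For sum-free sets, Erd\H{o}s~\cite{erdos} proved that $\kappa(\LL)\ge1/3$, and Eberhard, Green and Manners~\cite{egm} proved that equality holds. (See Bedert~\cite{bedert} for the lower-order term.) A set is \emph{$(k,k')$-sum-free} if it has no solution to $x_1+\dots+x_k=y_1+\dots+y_{k'}$, where $k>k'\ge1$. The following is due to Eberhard~\cite{eberhard} for $k'=1$ and to Jing and Wu~\cite{JW} in general.

\begin{thm}\label{thm:JW}
For $(k,k')$-sum-free sets and any $\eps>0$, there is a finite set $A_0$ of positive integers with $\alpha(A_0)\le1/(k+k')+\eps$.
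\end{thm}

We also use the following form of Roth's theorem. It follows on applying Green's removal lemma~\cite{green} to the sets $d_iS$, because the solutions $(d_1y,\dots,d_\ell y)$ with $y\in S$ are disjoint in each coordinate.

\begin{thm}\label{thm:roth}
For each $\delta>0$ there is $\xi=\xi(\delta,\ell)>0$ such that the following holds. If $d_1,\dots,d_\ell$ are coprime to $P$ and sum to zero, then every $S\subseteq\Z_P$ with $|S|\ge\delta P$ contains at least $\xi P^{\ell-1}$ solutions to $\sum_i d_iy_i=0$.
\end{thm}

\subsection{Computational complexity}\label{sec:complexity}

We study the following problem.
\begin{framed}
\noindent\maxprob\newline
\textit{Input:} A finite set $A$ of integers.\newline
\textit{Task:} Determine $\opt(A)$.
\end{framed}
As in~\cite{MT}, an algorithm has \emph{performance ratio $r$} if it always returns a number $x$ with $x\le\opt(A)\le rx$. In all of our reductions the elements of $A$ are bounded by a polynomial in $|A|$.

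The edges of our hypergraphs are ordered tuples, possibly with repeated entries; in an \emph{$\ell$-hypergraph} they have length $\ell$. A set of vertices \emph{spans} an edge if it contains all its entries, and is \emph{independent} if it spans no edge. We write $\alpha(H)$ for the largest proportion of the vertices of $H$ in an independent set. For translation-invariant equations our starting point is a theorem of Alon, Feige, Wigderson and Zuckerman~\cite{afwz}.

\begin{thm}\label{thm:afwz}
For every $r$ there is $\Delta$ such that it is $\NP$-hard to approximate $\alpha(G)$ within ratio $r$ for graphs $G$ of maximum degree at most $\Delta$.
\end{thm}

A \emph{unique game} consists of a biregular bipartite graph with classes $U$ and $W$, and a permutation $\pi_{uw}$ of $[N]:=\{1,\dots,N\}$ for each edge $uw$. A labelling $L:U\cup W\to[N]$ \emph{satisfies} $uw$ if $\pi_{uw}(L(w))=L(u)$. Khot's Unique Games Conjecture~\cite{khot} was proved in a recent preprint of OpenAI~\cite{ugt}. We state it in the equivalent form due to Khot and Regev~\cite{KR} (see also~\cite{GL}).

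\begin{thm}\label{thm:ug}
For every $\zeta>0$ there is $N$ such that it is $\NP$-hard to distinguish between the following cases for unique games with label set $[N]$:
\begin{itemize}
\item[(i)] some labelling satisfies every edge meeting a set $W'\subseteq W$ with $|W'|\ge(1-\zeta)|W|$;
\item[(ii)] no labelling satisfies more than a proportion $\zeta$ of the edges.
\end{itemize}
\end{thm}

Theorem~\ref{thm:ug} is used only in Section~\ref{sec:hard}. Without~\cite{ugt}, the lower bounds there would hold conditionally on Khot's conjecture.

\section{An approximation algorithm}\label{sec:alg}

In this section $\LL$ is not translation-invariant. Let $\lp(A)$ be the maximum of $\sum_{x\in A}z_x$ over all $z\in[0,1]^A$ such that
\begin{equation}\label{eq:lp}
z_{x_1}+\dots+z_{x_\ell}\le\ell-1\qquad\text{for every solution }(x_1,\dots,x_\ell)\in A^\ell.
\end{equation}
We can compute $\lp(A)$ in polynomial time, and $\opt(A)\le\lp(A)$. Define
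\[
\rho(\LL):=\sup\{\lp(A)/\opt(A): A\text{ admissible}\}.
\]
To round a fractional solution we use the random dilation of Erd\H{o}s~\cite{erdos}, but give each element a target interval whose length is proportional to $z_x$.

\begin{thm}\label{thm:alg}
Let $w:=\sum_i|c_i|-\min_i|c_i|$. Given an admissible set $A$, we can find in polynomial time an $\LL$-free subset of size at least $\lp(A)/w$. Moreover
\[
\frac{\ell-1}{\ell\,\kappa(\LL)}\le\rho(\LL)\le w.
\]
\end{thm}
\begin{proof}
Let $z$ be an optimal fractional solution. For $\theta\in[0,1)$ put
\[
\psi_\theta(x):=\theta(\bar cx-b)+\frac1{2\bar c}\quad\text{if }\bar c\neq0,\qquad
\psi_\theta(x):=\theta+\frac{x}{2b}\quad\text{if }\bar c=0.
\]
Then $\sum_ic_i\psi_\theta(x_i)=1/2$ for every solution. Let $A_\theta$ consist of those $x\in A$ with $\|\psi_\theta(x)\|<z_x/(2w)$, where $\|\cdot\|$ is the distance to the nearest integer. By~\eqref{eq:lp} every solution has $\sum_i|c_i|(1-z_{x_i})\ge\min_i|c_i|$, that is, $\sum_i|c_i|z_{x_i}\le w$. A solution in $A_\theta$ would therefore give
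\[
\frac12\le\sum_i|c_i|\,\|\psi_\theta(x_i)\|<\frac1{2w}\sum_i|c_i|z_{x_i}\le\frac12,
\]
so $A_\theta$ is $\LL$-free. If $\theta$ is uniform then each $\psi_\theta(x)$ is uniform modulo $1$, so $\E|A_\theta|=\lp(A)/w$.

Now $|A_\theta|$ is a step function of $\theta$. Its breakpoints are rationals with polynomially many bits, and its average over a dyadic interval can be computed in polynomial time. Repeatedly halve $[0,1)$, keeping the half with the larger average, until at most one breakpoint remains. One of the at most two remaining values is at least $\lp(A)/w$. (Kolountzakis~\cite{kolo} derandomised the original argument of Erd\H{o}s.)

This shows that $\rho(\LL)\le w$. The lower bound holds because the constant vector $1-1/\ell$ satisfies~\eqref{eq:lp}.
\end{proof}

\section{Encoding a hypergraph as a set of integers}\label{sec:construction}

The aim of this section is to prove the following result.

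\begin{thm}\label{thm:encode}
Suppose that $\LL$ is not translation-invariant, and fix $\Delta\in\mathbb N$, $\eps>0$ and an admissible set $A_0$. Given an $\ell$-hypergraph $H=(V,E)$ of maximum degree at most $\Delta$, and a map $a:V\to A_0$ sending each edge to a solution of $\LL$, we can construct in polynomial time a set $A\subseteq\Z$ with $|\alpha(A)-\alpha(H)|\le\eps$. If $b=0$ and $A_0\subseteq\mathbb N$ then $A\subseteq\mathbb N$.
\end{thm}

The integers representing a vertex will be confined to short pseudorandom lists modulo some primes, and unrestricted modulo others. The lists exclude all solutions that do not come from edges. The unrestricted residues leave enough freedom for the edges to produce solutions in any large subset. We prove some analytic lemmas in Section~\ref{sec:fourier}, give the construction in Section~\ref{sec:build}, and analyse it in Section~\ref{sec:dense}.

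\subsection{Three lemmas on characters}\label{sec:fourier}

Let $\mu$ be a measure on a finite abelian group $G$. Put $\|f\|_\mu:=\max_\chi|\int f\chi\,d\mu|$, the maximum being over all characters, and let $\|f\|_W$ be the sum of the absolute values of the Fourier coefficients of $f$. A probability measure $\mu$ is \emph{$\eta$-biased} if $|\int\chi\,d\mu|\le\eta$ for all non-trivial $\chi$. In that case
\begin{equation}\label{eq:bias}
\Big|\int F\,d\mu-\E_GF\Big|\le\eta\|F\|_W\qquad\text{for every }F.
\end{equation}
A product of $\eta$-biased measures is $\eta$-biased. Our first lemma is a standard weak regularity lemma (compare~\cite{ttv}).

\begin{lemma}\label{lem:reg}
For every $\sigma>0$ there is $R$ such that the following holds. Let $\mu$ be a measure on $G$ of total mass at most $1$, let $I$ be $[0,1]$ or $[-1,1]$, and let $f:G\to I$. Then there is $F:G\to I$ with $\|F\|_W\le R$ and $\|f-F\|_\mu\le\sigma$.
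\end{lemma}
\begin{proof}
We may assume that $I=[0,1]$ and $\sigma<1$. Fix a polynomial $\Pi:[-1,2]\to[0,1]$ within $\sigma^2/4$ of the nearest-point map to $[0,1]$, and start with $F=0$. If $\|f-F\|_\mu>\sigma$, then $\int(f-F)\psi\,d\mu>\sigma$ for the real part $\psi$ of some unimodular multiple of a character. Hence $\int(f-F-\sigma\psi)^2d\mu\le\int(f-F)^2d\mu-\sigma^2$, and replacing $F$ by $\Pi(F+\sigma\psi)$ decreases $\int(f-F)^2d\mu$ by at least $\sigma^2/2$. This can happen at most $2/\sigma^2$ times. As $\|\cdot\|_W$ is submultiplicative, $\|F\|_W$ stays bounded in terms of $\sigma$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $\delta>0$, and let $\eta$ be sufficiently small in terms of $\delta$, $\ell$ and $m$. Let $G=G_1\times\dots\times G_m$ and let $d_1,\dots,d_\ell$ be coprime to $|G|$. For $i\in[\ell]$ let $\mu_i=\prod_j\mu_{ij}$, where $\mu_{ij}$ is an $\eta$-biased measure on $G_j$. Suppose that for each $j$ at least two of $\mu_{1j},\dots,\mu_{\ell j}$ are uniform. Let $\nu$ be the measure $\prod_i\mu_i$ conditioned on $\sum_id_iy_i=0$. Then for all $f_1,\dots,f_\ell:G\to[-1,1]$,
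\[
\Big|\int\prod_if_i(y_i)\,d\nu\Big|\le\min_i\|f_i\|_{\mu_i}+\delta.
\]
\end{lemma}
\begin{proof}
The conditioning event has probability $1/|G|$, so
\begin{equation}\label{eq:fourier}
\int\prod_if_i(y_i)\,d\nu=\sum_\chi\prod_i\int f_i\chi^{d_i}\,d\mu_i .
\end{equation}
If all the measures are uniform, bound one factor by $\|f_i\|_{\mu_i}$, apply the Cauchy--Schwarz and Parseval inequalities to two others, and bound the rest by $1$. This gives the lemma with no error term.

We reduce to this case one measure at a time. Suppose that $\mu_{ij}$ is not uniform. For each value of the coordinates other than the $j$th, apply Lemma~\ref{lem:reg} to $f_i$ as a function on $G_j$ with measure $\mu_{ij}$. By~\eqref{eq:bias} we obtain $F:G\to[-1,1]$ such that, on every fibre and for every character $\chi$ of $G_j$,
\[
\Big|\int f_i\chi\,d\mu_{ij}-\E_{G_j}F\chi\Big|\le\sigma+\eta R.
\]
Replace $f_i$ by $F$ and $\mu_{ij}$ by the uniform measure. This changes $\|f_i\|_{\mu_i}$ by at most $\sigma+\eta R$. The same is true of the integral. To see this, note that $\nu$ is a product over $j$, condition on all other coordinates of all $\ell$ points, and use~\eqref{eq:fourier} in $G_j$, applying Parseval's identity to two uniform factors. There are at most $\ell m$ replacements, so it suffices to take $\sigma=\delta/(4\ell m)$ and $\eta\le\sigma/R$.
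\end{proof}

The last lemma says that a function which is uncorrelated with characters remains so when a typical coordinate is fixed. For a product measure $\mu=\mu_1\times\dots\times\mu_r$, let $\mu_{-k}$ be the product of all factors but the $k$th, and put
\[
\|\phi\|_{\mu,k}:=\int\|\phi(y_k,\cdot)\|_{\mu_{-k}}\,d\mu_k(y_k).
\]

\begin{lemma}\label{lem:few}
For every $\delta>0$ there are $K\in\mathbb N$ and $\sigma>0$ such that the following holds. Let $\mu$ be a product of $\sigma$-biased measures on $G=G_1\times\dots\times G_r$, and let $\phi:G\to[-1,1]$ satisfy $\|\phi\|_\mu\le\sigma$. Then $\|\phi\|_{\mu,k}>\delta$ for fewer than $K$ values of $k$.
\end{lemma}
\begin{proof}
Choose $\beta$, $1/K$ and $\sigma$ in this order, each sufficiently small, and suppose that $\|\phi\|_{\mu,k}>\delta$ for all $k\in[K]$. For each pair $\omega=(k,y_k)$ we can choose a character $\chi_\omega$ of $\prod_{j\ne k}G_j$ and a unimodular number $u_\omega$ so that the functions $\psi_k(y):=u_{(k,y_k)}\chi_{(k,y_k)}(y_{-k})$ satisfy $\int\phi\psi_k\,d\mu>\delta$. Put $\Psi:=\frac1K\sum_k\psi_k$. A \emph{random pair} has $k$ uniform in $[K]$ and $y_k$ distributed as $\mu_k$.

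Say that a character of $G$ \emph{extends} $\omega$ if it restricts to $\chi_\omega$, and that it is \emph{popular} if it extends a random pair with probability at least $\beta$. Two distinct characters can both extend $(k,y_k)$ only if they differ in $G_k$ alone, which happens for at most one $k$. If there were $h=\lceil2/\beta\rceil$ popular characters, inclusion--exclusion would give $1\ge h\beta-\binom h2/K>1$. So there are at most $2/\beta$.

Assign to each pair a popular character extending it, if there is one. This splits $\Psi$ as $\Psi_0+\sum_\chi\chi h_\chi$, where $\Psi_0$ comes from the unassigned pairs and the sum is over popular $\chi$. Each $h_\chi$ is an average of $K$ independent random variables bounded by $1$, and so has variance at most $1/K$. Thus $|\int\phi\chi h_\chi\,d\mu|\le\sigma+K^{-1/2}$.

Write $\omega\sim\omega'$ if both pairs are unassigned, their indices $k,k'$ differ, and $\chi_\omega$ and $\chi_{\omega'}$ agree on every factor other than $G_k$ and $G_{k'}$. Let $\pi$ be the probability that $\omega\sim\omega'$ for independent random pairs. Expanding the square and conditioning on $y_k$ and $y_{k'}$ gives $\int|\Psi_0|^2d\mu\le1/K+\sigma+\pi$.

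By the Cauchy--Schwarz inequality, four independent random pairs satisfy $\omega_1\sim\omega_2\sim\omega_3\sim\omega_4\sim\omega_1$ with probability at least $\pi^4$. Suppose that this happens and that the four indices are distinct. For each $j$, the pairs with index different from $j$ form a connected part of the cycle, so their characters agree on $G_j$. Hence one character extends all four pairs. It is determined by $\omega_1$ and $\omega_2$, and it is not popular, so it extends $\omega_3$ with probability less than $\beta$. Therefore $\pi^4\le\beta+6/K$. Altogether
\[
\delta<\int\phi\Psi\,d\mu\le\frac2\beta\big(\sigma+K^{-1/2}\big)+\Big(\frac1K+\sigma+\big(\beta+6/K\big)^{1/4}\Big)^{1/2},
\]
which contradicts the choice of constants.
\end{proof}

\subsection{The construction}\label{sec:build}

For later use we also allow $\LL$ to be translation-invariant, in which case we take $A_0=\{0\}$. It suffices to prove Theorem~\ref{thm:encode} with error $O(\eps)$, where $\eps$ is small. We choose constants $d$, $t$ and $1/\eta$ in this order, each sufficiently large in terms of $\LL$, $A_0$, $\Delta$, $\eps$ and its predecessors. By taking disjoint copies of $H$ we may assume that $|V|$ is large in terms of all of these. We first replace $H$ by a hypergraph with more convenient properties.

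\begin{lemma}\label{lem:blowup}
We can construct in polynomial time an $\ell$-hypergraph $H'=(V',E')$ with $V'=V\times[t]$ and $n:=|V'|$, whose edges project to edges of $H$, such that:
\begin{itemize}
\item[(H1)] each edge has $\ell$ distinct vertices, two edges share at most one vertex, all degrees are at most $t$, and $|E'|\le\Delta dn$;
\item[(H2)] every $I\subseteq V'$ spans at least $\frac12\eps^\ell d\,\big(|I|-(\alpha(H)+\eps)n\big)$ edges.
\end{itemize}
\end{lemma}
\begin{proof}
Colour the edges of $H$ with $\ell\Delta$ colours so that intersecting edges get different colours. For each colour choose $dt$ independent uniform tuples from $[t]^\ell$. By the Chernoff bound and a union bound, with high probability every product $X_1\times\dots\times X_\ell$ with all $|X_i|\ge\eps t$ contains at least $\frac34\eps^\ell dt$ tuples of each colour. The expected number of tuples that have a repeated entry, or share two entries with another tuple of any colour, is bounded independently of $t$. Delete these tuples. Every such product then still contains at least $\frac12\eps^\ell dt$ tuples of each colour. Fix one such choice; it does not depend on $H$.

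For each edge $(v_1,\dots,v_\ell)$ of $H$ and each tuple $(k_1,\dots,k_\ell)$ of the same colour, let $((v_i,k_i))_{i\in[\ell]}$ be an edge of $H'$. Then (H1) holds. Given $I$, let $W$ be the set of $v\in V$ with at least $\eps t$ copies in $I$. Then $|W|\ge|I|/t-\eps|V|$, and $W$ spans at least $|W|-\alpha(H)|V|$ edges of $H$. Each of these gives at least $\frac12\eps^\ell dt$ edges spanned by $I$, which proves (H2).
\end{proof}

Note that $\alpha(H')\ge\alpha(H)$. From now on we work in $H'$, and regard $a$ as a function on $V'$. Say that two vertices are adjacent if they share an edge. Colour $V'$ greedily with $q\ge\ell$ colours, where $q$ depends only on $t$ and $\ell$, so that distinct vertices at distance at most $3$ get different colours.

\begin{lemma}\label{lem:sets}
We can construct sets $U_1,\dots,U_m\subseteq V'$, where $m$ depends only on $t$ and $\ell$, such that:
\begin{itemize}
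\item[(U1)] any $\ell-1$ or fewer vertices lie in a common $U_j$;
\item[(U2)] the edges spanned by $U_j$ are pairwise disjoint, and every other edge has at most $\ell-2$ vertices in $U_j$;
\item[(U3)] each edge is spanned by $U_j$ for exactly $\ell$ values of $j$, and the number of $j$ with $v\in U_j$ is the same for all $v$.
\end{itemize}
\end{lemma}
\begin{proof}
For each set $X$ of $\ell-1$ colours, call an edge an \emph{$X$-edge} if it contains all the colours in $X$. Let $U_X$ consist of the vertices with colours in $X$ and the vertices of all $X$-edges. This gives (U1).

Two distinct $X$-edges share at most one vertex, so they contain distinct vertices of the same colour. Hence they are disjoint, and no edge meets both. Let $e$ be an edge that is not an $X$-edge. If all vertices of $e\cap U_X$ have colours in $X$, there are at most $\ell-2$ of them. Otherwise $e$ meets an $X$-edge $e'$, in a single vertex. No other vertex of $e$ lies in an $X$-edge. Nor can one have a colour in $X$, since it is within distance $2$ of the vertex of $e'$ with that colour. So $|e\cap U_X|=1$, and (U2) holds.

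Each edge is an $X$-edge for $\ell$ choices of $X$, and a vertex $v$ lies in $\binom{q-1}{\ell-2}+\deg v$ of the sets $U_X$. For each colour and each $r\in[t]$, add the set of vertices of that colour with degree less than $r$. These sets meet each edge at most once, and $v$ lies in $t-\deg v$ of them. This gives (U3).
\end{proof}

Put $\lambda(v):=\bar c\,a(v)-b$ if $\bar c\ne0$, and $\lambda(v):=1$ if $\bar c=0$. Then $\lambda(v)\neq0$, and
\begin{equation}\label{eq:lambda}
c_1\lambda(v_1)+\dots+c_\ell\lambda(v_\ell)=0\qquad\text{for every edge }(v_1,\dots,v_\ell).
\end{equation}
Let $p_1,\dots,p_m$ be the $m$ smallest primes exceeding $n^{2\ell+1}$, so that $p_j=(1+o(1))n^{2\ell+1}$. For an edge $e=(v_1,\dots,v_\ell)$, let $\Gamma_{e,j}\le\Z_{p_j}^\ell$ be the group of solutions to $\sum_ic_i\lambda(v_i)y_i=0$.

\begin{lemma}\label{lem:lists}
For each $j$ we can find in polynomial time distinct elements $y^j_{v,s}\in\Z_{p_j}$, for $v\in U_j$ and $s\in[n]$, such that:
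\begin{itemize}
\item[(Y1)] for each $v\in U_j$, the uniform measure on the list $(y^j_{v,s})_{s\in[n]}$ is $\eta$-biased;
\item[(Y2)] for each edge $e=(v_1,\dots,v_\ell)$ spanned by $U_j$, the $n$ tuples $(y^j_{v_1,s},\dots,y^j_{v_\ell,s})$ lie in $\Gamma_{e,j}$, and the uniform measure on them is $\eta$-biased on $\Gamma_{e,j}$;
\item[(Y3)] if $\sum_ic_i\lambda(v_i)y^j_{v_i,s_i}=0$, then either $\{v_1,\dots,v_\ell\}$ is the vertex set of an edge, or $\sum_{i:v_i=v}c_i=0$ for every $v$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose the elements uniformly at random, subject to the linear relations in (Y2). By (U2) these relations have disjoint supports, each of size $\ell$. So a non-zero linear form in at most $\ell$ of the elements is uniformly distributed, unless it is a multiple of one of the relations. Distinctness and (Y3) therefore fail only if one of at most $2n^{2\ell}$ uniformly distributed forms vanishes, which has probability $O(1/n)$.

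For a fixed list and non-trivial character in (Y1) or (Y2), the bias is the modulus of an average of $n$ independent bounded variables of mean zero. Its moment of order $4\ell^2$ shows that it exceeds $\eta/2$ with probability $O(n^{-2\ell^2})$. There are $O(n^{2\ell^2-\ell})$ such events, so with high probability none occurs.

Eliminate one element from each relation. The argument needs only that the remaining elements, of which there are at most $n^2$, are uniform and $4\ell^3$-wise independent. So we may take them to be values of a random polynomial of degree less than $4\ell^3$ over $\Z_{p_j}$. There are polynomially many such polynomials, and we test them all.
\end{proof}

Put $P:=p_1\cdots p_m$ and identify $\Z_P$ with $\prod_j\Z_{p_j}$. Let $\mu_{v,j}$ be uniform on the list in (Y1) if $v\in U_j$, and uniform on $\Z_{p_j}$ otherwise. Put $\mu_v:=\prod_j\mu_{v,j}$. Say that $y$ is \emph{clean for $v$} if it lies in the support of $\mu_v$ and there is no relation
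\[
\sum_{i<\ell}c_i\lambda(v_i)y^j_{v_i,s_i}+c_\ell\lambda(v)y\equiv0\pmod{p_j}\qquad\text{with }v\notin U_j.
\]
At most $n^{2\ell-2}$ residues are forbidden for each $j$, so the clean elements have $\mu_v$-measure $1-o(1)$.

Fix integers $C$ and $C'$, depending only on $\LL$ and $A_0$, such that $C>|\lambda(v)|\sum_i|c_i|$ and $C'>|b|+|a(v)|\sum_i|c_i|$ for all $v$. Let $J:=\{1,\dots,\lfloor P/C\rfloor\}$, which we also view as a subset of $\Z_P$. Define
\[
x(v,y):=a(v)+C'\lambda(v)y,\qquad A_v:=\{x(v,y):y\in J\text{ is clean for }v\},\qquad A:=\bigcup_{v\in V'}A_v.
\]
If $x(v,y)=x(v',y')$ for two of these elements, then $a(v)=a(v')$ and $y=y'$. Considering a set $U_j$ that contains $v$ and $v'$, we see that $v=v'$. So the sets $A_v$ are disjoint. By the choice of $C$ and $C'$, for $y_1,\dots,y_\ell\in J$ we have
\begin{equation}\label{eq:split}
\sum_ic_ix(v_i,y_i)=b\iff\sum_ic_ia(v_i)=b\ \text{ and }\ \sum_ic_i\lambda(v_i)y_i\equiv0\pmod P.
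\end{equation}

\begin{lemma}\label{lem:only}
Suppose that elements of $A_{v_1},\dots,A_{v_\ell}$ form a solution to $\LL$. Then either $\{v_1,\dots,v_\ell\}$ is the vertex set of an edge, or $\LL$ is translation-invariant and $\sum_{i:v_i=v}c_i=0$ for every $v$.
\end{lemma}
\begin{proof}
By (U1), some $U_j$ contains $v_1,\dots,v_{\ell-1}$. Reduce the congruence in~\eqref{eq:split} modulo $p_j$. As $y_\ell$ is clean we must have $v_\ell\in U_j$, so (Y3) applies. In its second case $\bar c=0$ and $b=\sum_ic_ia(v_i)=0$.
\end{proof}

\subsection{Large subsets contain solutions}\label{sec:dense}

Let $e=(v_1,\dots,v_\ell)$ be an edge, and call $j$ \emph{special for $e$} if $U_j$ spans $e$. If $j$ is special, let $\nu_{e,j}$ be the measure in (Y2). Otherwise let $\nu_{e,j}$ be $\prod_i\mu_{v_i,j}$ conditioned on $\Gamma_{e,j}$. Put $\nu_e:=\prod_j\nu_{e,j}$ and $\Gamma_e:=\prod_j\Gamma_{e,j}\le\Z_P^\ell$.

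If $j$ is not special, then by (U2) at least two of the measures $\mu_{v_i,j}$ are uniform. Omitting either of these coordinates identifies $\nu_{e,j}$ with the product of the other $\ell-1$ measures. It follows that $\nu_e$ is $\eta$-biased on $\Gamma_e$, and that its $i$th marginal is $\mu_{v_i}$.

\begin{obs}\label{obs:equi}
Let $R,\delta>0$, let $\eta$ be sufficiently small in terms of $R$, $\delta$, $\ell$ and $C$, and let $n$ be large. If $g_i=F_i1_J$, where $F_i:\Z_P\to[0,1]$ and $\|F_i\|_W\le R$, then
\[
\Big|\int\prod_ig_i(y_i)\,d\nu_e-\E_{\Gamma_e}\prod_ig_i(y_i)\Big|\le\delta\quad\text{and}\quad\Big|\int g_i\,d\mu_v-\E_{\Z_P}g_i\Big|\le\delta.
\]
\end{obs}
Indeed, there are trigonometric polynomials $\psi$ and $\psi'$ on $\mathbb R/\Z$ with $0\le\psi\le1$, $|1_{(0,1/C]}-\psi|\le\psi'$ and $\int\psi'$ as small as we wish. Replace $1_J(y)$ by $\psi(y/P)$, and apply~\eqref{eq:bias} both to the resulting expression and to the error $\psi'(y/P)$.

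For a family $f=(f_v)_{v\in V'}$ of functions on $\Z_P$, write $\Lambda_e(f):=\int\prod_if_{v_i}(y_i)\,d\nu_e$.

\begin{prop}\label{prop:key}
There is $\gamma>0$, independent of $H$, such that the following holds. If the functions $f_v:\Z_P\to[0,1]$ vanish outside $J$ and $\sum_e\Lambda_e(f)\le\gamma|E'|$, then
\[
\frac1n\sum_v\int f_v\,d\mu_v\le\frac{\alpha(H)+12\eps}{C}.
\]
\end{prop}
\begin{proof}
Let $\xi$ be given by Theorem~\ref{thm:roth} for the density $\delta_0:=\eps^{\ell+1}/(C\Delta)$, and put
\[
\delta:=\min\{\eps^\ell\xi/(2\ell+3),\ \eps/C\},\qquad\gamma:=\delta\eps^{\ell+1}/\Delta.
\]
Let $K$ and $\sigma\le\delta$ be given by Lemma~\ref{lem:few} for $\delta$, and let $R$ be given by Lemma~\ref{lem:reg} for $\sigma$. None of these constants depends on $d$, $t$ or $\eta$. So we may assume that $K\le\eps^{\ell+1}d$, that $\eta\le\sigma$, and that Lemma~\ref{lem:count} and Observation~\ref{obs:equi} hold with error $\delta$.

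Apply Lemma~\ref{lem:reg} to $f_v$ and the restriction of $\mu_v$ to $J$, obtaining $F_v$. Put $g_v:=F_v1_J$ and $\phi_v:=f_v-g_v$, so that $\|\phi_v\|_{\mu_v}\le\sigma$. By (U2), different edges at $v$ have disjoint sets of special indices. We may therefore regard $\mu_v$ as a product with one factor for each edge $e$ at $v$, made up of its special indices, and one factor for the remaining indices. Call $e$ \emph{exceptional} if $\Lambda_e(f)>\delta$, or if $\|\phi_v\|_{\mu_v,e}>\delta$ for some $v\in e$. By (H1) and Lemma~\ref{lem:few}, the number of exceptional edges is at most
\[
\gamma|E'|/\delta+Kn\le2\eps^{\ell+1}dn.
\]

Suppose that $e=(v_1,\dots,v_\ell)$ is not exceptional. The difference $\Lambda_e(f)-\Lambda_e(g)$ is a sum of $\ell$ integrals, the $i$th of which involves $\phi_{v_i}$ and $\ell-1$ functions with values in $[0,1]$. Condition on the special coordinates and apply Lemma~\ref{lem:count} to the others. This bounds the $i$th integral by $\|\phi_{v_i}\|_{\mu_{v_i},e}+\delta\le2\delta$. By Observation~\ref{obs:equi},
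\[
\E_{\Gamma_e}\prod_ig_{v_i}(y_i)\le(2\ell+2)\delta<\eps^\ell\xi.
\]
By~\eqref{eq:lambda} and Theorem~\ref{thm:roth}, fewer than $\delta_0P$ elements $y$ satisfy $g_{v_i}(y)\ge\eps$ for all $i$.

Now choose $y\in J$ uniformly at random and put $I_y:=\{v:g_v(y)\ge\eps\}$. The expected number of edges spanned by $I_y$ is at most $2\eps^{\ell+1}dn+2C\delta_0|E'|\le4\eps^{\ell+1}dn$. By (H2) we get $\E|I_y|\le(\alpha(H)+9\eps)n$. Hence the average of $g_v(y)$ over $v\in V'$ and $y\in J$ is at most $\alpha(H)+10\eps$. Finally,
\[
\int f_v\,d\mu_v\le\int g_v\,d\mu_v+\sigma\le\E_{\Z_P}g_v+2\delta\le\frac{\E_Jg_v+2\eps}{C},
\]
and the result follows on averaging over $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:encode}]
The construction takes polynomial time, since $P=n^{O(1)}$. Each $\mu_v$ is uniform on its support, and by (U3) the supports have size $(1+o(1))Z$ for some $Z$ independent of $v$. By Observation~\ref{obs:equi} we have $\mu_v(J)=(1\pm\eps)/C$, so $|A_v|=(1\pm2\eps)Z/C$.

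If $I$ is independent in $H'$, then $\bigcup_{v\in I}A_v$ is $\LL$-free by Lemma~\ref{lem:only}. Hence $\alpha(A)\ge\alpha(H)-O(\eps)$. Conversely, let $B\subseteq A$ be $\LL$-free, and let $f_v$ be the indicator function of $\{y\in J:x(v,y)\in B\cap A_v\}$. By~\eqref{eq:split} we have $\Lambda_e(f)=0$ for every edge $e$. Proposition~\ref{prop:key} gives $|B|\le(\alpha(H)+13\eps)nZ/C$, so $\alpha(A)\le\alpha(H)+O(\eps)$. If $b=0$ and $A_0\subseteq\mathbb N$, then $a(v)$ and $\lambda(v)$ are positive, and so is every element of $A$.
\end{proof}

\section{The approximation threshold}\label{sec:hard}

In this section we show that the linear program of Section~\ref{sec:alg} cannot be improved upon. The principle that an integrality gap for a covering or packing problem yields a matching Unique Games lower bound is due to Kumar, Manokaran, Tulsiani and Vishnoi~\cite{kmtv}. Their instances are abstract hypergraphs, and Theorem~\ref{thm:encode} lets us transfer the principle to sets of integers.

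\subsection{A family of hard hypergraphs}

The next lemma is a variant of results of Bansal and Khot~\cite{BK}, Svensson~\cite{svensson} and Guruswami and Lee~\cite{GL}. We include a proof, along their lines, because we need the degrees to be bounded.

Given a function $g$ on a product space $\Omega^N$, let $\Inf_r^D(g)$ be the squared $L^2$-norm of the part of its Efron--Stein decomposition indexed by sets of size at most $D$ containing $r$. This is convex in $g$, and $\sum_r\Inf_r^D(g)\le D$ if $|g|\le1$. We use the following consequence of a theorem of Mossel~\cite[Theorem~1.14 and Lemma~2.9]{mossel}.

\begin{thm}\label{thm:mossel}
Let $\Omega$ be finite, and let $\nu$ be a distribution on $\Omega^q$ with equal marginals whose support is connected under changes of a single entry. For every $\eps>0$ there are $\gamma,\tau>0$ and $D$ such that the following holds for all $N$. If $g:\Omega^N\to[0,1]$ has mean at least $\eps$ and $\Inf_r^D(g)\le\tau$ for all $r$, then $\E\prod_hg(x_h)\ge\gamma$ when $(x_1,\dots,x_q)$ has distribution $\nu^N$.
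\end{thm}

\begin{lemma}\label{lem:cyclic}
For all $q\ge2$ and $\eps>0$ there is $\Delta$ such that it is $\NP$-hard to distinguish between the following cases, for a hypergraph $H_0$ of maximum degree at most $\Delta$ with edges of the form $(w_h)_{h\in\Z_q}$:
\begin{itemize}
\item[(i)] some vertices can be given colours $\varphi(w)\in\Z_q$ so that each colour is used on a proportion at least $(1-2\eps)/q$ of all vertices, and $\varphi(w_h)-\varphi(w_{h'})=h-h'$ for any two coloured entries of an edge;
\item[(ii)] $\alpha(H_0)\le3\eps$.
\end{itemize}
\end{lemma}
\begin{proof}
We may assume that $\eps<1$ is rational. Put $\Omega:=\Z_q\cup\{*\}$. To sample from $\nu$, choose $z\in\Z_q$ uniformly, form $(z+h)_{h\in\Z_q}$, and replace each entry by $*$ independently with probability $\eps$. The support is connected through $(*,\dots,*)$. Let $\gamma,\tau,D$ be given by Theorem~\ref{thm:mossel}, and take a unique game from Theorem~\ref{thm:ug} with $\zeta$ sufficiently small.

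We define a random edge on the vertex set $W\times\Omega^N$. Choose $u\in U$ uniformly, independent uniform neighbours $w_h$ of $u$, and $(x_h)_h$ from $\nu^N$. The edge is $((w_h,x_h\circ\pi_{uw_h}))_h$. All its entries have the same distribution, which we use to measure sets of vertices. Represent the random edge by a multiset $\mathcal E$ of polynomial size.

In case (i) of Theorem~\ref{thm:ug}, give $(w,x)$ the colour $x_{L(w)}$ whenever $w\in W'$ and $x_{L(w)}\ne*$. This colouring has the properties in (i), with measure in place of proportion.

In case (ii), let $S$ have measure at least $2\eps$. Let $f_w(x):=1_S(w,x)$, and let $g_u(x)$ be the average of $f_w(x\circ\pi_{uw})$ over the neighbours $w$ of $u$. Then $\E g_u\ge\eps$ for a proportion at least $\eps$ of the vertices $u$. Whenever $\Inf^D_r(g_u)>\tau$ for some $r$, give $u$ one such label $r$. By convexity, a proportion at least $\tau/2$ of its neighbours $w$ satisfy $\Inf^D_{\pi_{uw}^{-1}(r)}(f_w)\ge\tau/2$. Label each $w$ with a random one of the at most $2D/\tau$ coordinates of influence at least $\tau/2$, if there is one. Since no labelling satisfies more than a proportion $\zeta$ of the edges, the proportion of labelled vertices $u$ is at most $4D\zeta/\tau^2\le\eps/2$. By Theorem~\ref{thm:mossel}, $S$ spans a proportion at least $\gamma\eps/2$ of $\mathcal E$.

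We finish with a standard degree reduction (compare~\cite{MR}). The vertices of $H_0$ are the pairs $(e,h)\in\mathcal E\times\Z_q$. Group them into clouds according to the $h$th entry of $e$. On each cloud place a regular multigraph of constant degree whose non-trivial normalised eigenvalues are at most $\theta$ in absolute value, where $q\theta^2/\eps<\gamma\eps/2$ (see~\cite{hlw}). For each $e\in\mathcal E$, take as edges of $H_0$ all tuples whose $h$th entry is a neighbour of $(e,h)$. The degrees are bounded, and the colouring in case (i) lifts to $H_0$.

In case (ii), let $S_0$ contain a proportion at least $3\eps$ of the vertices of $H_0$. The clouds in which $S_0$ has density at least $\eps$ correspond to a set $S$ of measure at least $2\eps$. By the expander mixing lemma, all but a proportion $\theta^2/\eps$ of each such cloud has a neighbour in $S_0$. By the choice of $\theta$, there is $e$ spanned by $S$ such that every $(e,h)$ has a neighbour in $S_0$. So $S_0$ is not independent.
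\end{proof}

\subsection{Matching the integrality gap}

\begin{thm}\label{thm:gap}
Suppose that $\LL$ is not translation-invariant, and fix an admissible set $A_0$ and $\eps>0$. Given $A\subseteq\Z$, it is $\NP$-hard to distinguish between
\[
\alpha(A)\ge\frac{\lp(A_0)}{|A_0|}-\eps\qquad\text{and}\qquad\alpha(A)\le\frac{\opt(A_0)}{|A_0|}+\eps,
\]
provided that the first bound exceeds the second.
\end{thm}
\begin{proof}
Let $z$ be an optimal fractional solution for $A_0$, let $q$ be large, and put $k_x:=\lceil q(1-z_x)\rceil$. Take $H_0$ from Lemma~\ref{lem:cyclic} with a sufficiently small $\eps_0$ in place of $\eps$. Define an $\ell$-hypergraph $H$ on $V(H_0)\times A_0$ as follows. For each edge $(w_h)_h$ of $H_0$ and each solution $(x_1,\dots,x_\ell)$ in $A_0$, include the edge
\[
\big((w_{h_1},x_1),\dots,(w_{h_\ell},x_\ell)\big),\qquad\text{where }h_i:=-(k_{x_1}+\dots+k_{x_{i-1}}).
\]
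Then $H$ has bounded degree, and the projection to $A_0$ sends edges to solutions.

In case (i), identify the colours with $0,\dots,q-1$, and let $I$ be the set of $(w,x)$ such that $w$ is coloured and $\varphi(w)\ge k_x$. Suppose that $I$ spans the edge above. By~\eqref{eq:lp} we have $\sum_ik_{x_i}\ge q>\varphi(w_0)$, so $0\le\varphi(w_0)+h_i<k_{x_i}$ for some $i$. Then $\varphi(w_{h_i})<k_{x_i}$, a contradiction. Thus $I$ is independent, and
\[
\alpha(H)\ge(1-2\eps_0)\big(\lp(A_0)/|A_0|-1/q\big).
\]

In case (ii), let $I$ be independent in $H$ and put $I_w:=\{x:(w,x)\in I\}$. If $S\subseteq A_0$ is not $\LL$-free, then $\{w:I_w=S\}$ is independent in $H_0$. Hence $\alpha(H)\le\alpha(A_0)+2^{|A_0|}\cdot3\eps_0$. Now apply Theorem~\ref{thm:encode} with error $\eps/2$.
\end{proof}

We can now deduce the main result for these equations.

\begin{thm}\label{thm:main}
Suppose that $\LL$ is not translation-invariant. Then $\rho(\LL)$ is finite, and \maxprob{} has a polynomial-time algorithm with performance ratio $r$ for every $r>\rho(\LL)$. Unless $\PP=\NP$, it has none for any $r<\rho(\LL)$.
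\end{thm}
\begin{proof}
Finiteness was shown in Theorem~\ref{thm:alg}. If $r>\rho(\LL)$, make $A$ admissible and return $\lp(A)/r'$ for a fixed rational $r'\in[\rho(\LL),r]$. If $1\le r<\rho(\LL)$, choose $A_0$ with $\lp(A_0)>r\opt(A_0)$ and apply Theorem~\ref{thm:gap} with $\eps$ small.
\end{proof}

Combining Theorems~\ref{thm:JW}, \ref{thm:alg} and~\ref{thm:gap}, and recalling that $\lp(A_0)\ge(1-1/\ell)|A_0|$, we obtain explicit thresholds.

\begin{cor}\label{cor:kl}
Let $k>k'\ge1$ and $\ell=k+k'$. A $(k,k')$-sum-free subset of size at least $\opt(A)/(\ell-1)$ can be found in polynomial time. For every sufficiently small $\eps>0$, given $A\subseteq\mathbb N$, it is $\NP$-hard to distinguish between
\[
\opt(A)\ge\Big(\frac{\ell-1}{\ell}-\eps\Big)|A|\qquad\text{and}\qquad\opt(A)\le\Big(\frac1\ell+\eps\Big)|A|.
\]
In particular, unless $\PP=\NP$, the best performance ratio for sum-free subsets is exactly $2$.
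\end{cor}

\section{Translation-invariant equations}\label{sec:invariant}

When $\LL$ is translation-invariant, the construction of Section~\ref{sec:construction} has unwanted solutions, as in the second case of Lemma~\ref{lem:only}. For genus one we remove them by random sampling in Section~\ref{sec:genus1}. For larger genus we give a different construction in Section~\ref{sec:genus2}.

\subsection{The case of genus one}\label{sec:genus1}

Here the unwanted solutions lie inside a single set $A_v$. We first make them rare, using a measure with far fewer solutions than the uniform one. The choice of phases below follows Fox, Pham and Zhao~\cite{fpz}.

\begin{lemma}\label{lem:riesz}
Let $\LL$ have genus one and let $\eta>0$. There are $B\in\mathbb N$ and $0<\zeta<1/10$ such that the following holds for all large $k$, with $Q:=B^k$. For every prime $p\in[Q,2Q]$ we can construct, in time polynomial in $Q$, an $\eta$-biased measure on $\Z_p$ such that:
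\begin{itemize}
\item[(i)] every point has mass at most $Q^{1/10}/p$, and this mass is a multiple of $p^{-3}$;
\item[(ii)] $\ell$ independent samples solve $\LL$ modulo $p$ with probability at most $2Q^{-\zeta}/p$.
\end{itemize}
\end{lemma}
\begin{proof}
We may assume that the $c_i$ have greatest common divisor $1$. Suppose that exactly $r$ of them equal $c_1$; none equals $-c_1$, as $\LL$ has genus one. Fix a positive rational $\beta\le\min\{\eta/2,1/(4\ell)\}$. Define $w:\Z\to\mathbb C$ by $w(0)=1$, $w(\pm c_1)=\beta e^{\pm\pi\mathrm i/r}$, $w(\pm c_i)=\beta$ whenever $c_i\ne c_1$, and $w=0$ elsewhere. Then $g(\theta):=\sum_jw(j)e^{2\pi\mathrm ij\theta}$ takes values in $[1/2,3/2]$. In the sum below only $j=0,\pm1$ contribute, so
\[
\sum_{j\in\Z}\prod_iw(c_ij)=1-2\beta^\ell.
\]

Take $B$ large and put $h(y):=\prod_{j=0}^{k-1}g(B^jy/p)$. The integers $\sum_{j<k}d_jB^j$ with all $|d_j|<B/2$ are distinct modulo $p$. So $h$ has Fourier coefficient $\prod_jw(d_j)$ at such a frequency, and $0$ at all others. In particular $h/p$ is a $\beta$-biased probability measure. Under it, the probability of a solution is $p^{-1}\sum_{s\in\Z_p}\prod_i\hat h(c_is)$.

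If a term of this sum is non-zero, then each $c_is$ has digits bounded in terms of $\LL$. So does $s$, being a fixed integer combination of the $c_is$. As $B$ is large, the digits of $c_is$ are then $c_i$ times those of $s$. The sum therefore factorises and equals $(1-2\beta^\ell)^k$, which is $Q^{-\zeta}$ for a constant $0<\zeta<1/10$. Finally, $2^{-k}\le h\le(3/2)^k$ and $2^k\le Q^{1/10}$. Rounding the masses to multiples of $p^{-3}$, while keeping their sum equal to $1$, changes each by a factor $1+O(1/p)$.
\end{proof}

To show that sampling preserves the solutions we do want, we use the container theorem of Saxton and Thomason~\cite[Corollary~3.6]{ST} and of Balogh, Morris and Samotij~\cite{bms}.

\begin{thm}\label{thm:containers}
For every $\gamma>0$ there is $c=c(\gamma,\ell)>0$ such that the following holds. Let $\mathcal G$ be an $\ell$-uniform hypergraph with $N$ vertices and average degree $\bar d>0$, and let $0<\tau\le c$. Suppose that, for $2\le j\le\ell$, any $j$ vertices lie in at most $c\tau^{j-1}\bar d$ edges. Then there is a family of at most $\exp(c^{-1}N\tau\log(1/\tau))$ sets, each spanning at most a proportion $\gamma$ of the edges, such that every independent set is contained in one of them.
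\end{thm}

\begin{thm}\label{thm:encode1}
Let $\LL$ have genus one, and fix $\Delta$ and $\eps>0$. Given an $\ell$-hypergraph $H$ of maximum degree at most $\Delta$, we can construct in randomised polynomial time a set $A\subseteq\mathbb N$ such that $|\alpha(A)-\alpha(H)|\le\eps$ with probability at least $2/3$.
\end{thm}
\begin{proof}
We may assume that $H$ has an edge, and again we allow an error $O(\eps)$. Carry out the construction of Section~\ref{sec:build}, and write $P_0$ for $p_1\cdots p_m$. Let $Q$ be the least power of $B$ with $Q^{\zeta/4}\ge nP_0$. Choose $q$ primes in $[Q,2Q]$, one for each vertex colour, and let $P_1$ be their product.

Replace $P$ by $P_0P_1$ and redefine $J$ accordingly. Extend $\mu_v$ by the measure of Lemma~\ref{lem:riesz} modulo the prime belonging to the colour of $v$, and by the uniform measure modulo the other new primes. No new index is special, and cleanness still refers to $p_1,\dots,p_m$. The new measures are $\eta$-biased, and for each new prime at most one vertex of any edge has a non-uniform measure. So Lemma~\ref{lem:only}, Observation~\ref{obs:equi} and Proposition~\ref{prop:key} hold with the same proofs. Put
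\[
T:=\big\lceil(P_1Q^{2\zeta/3})^{1/(\ell-1)}\big\rceil,\qquad T':=(P_1Q^{\zeta/3})^{1/(\ell-1)},
\]
and note that $T\ge T'\ge Q$ because $q\ge\ell$.

For each $v$ draw $T$ independent samples from $\mu_v$. Call a collection of $r$ samples for the same vertex \emph{bad} if $2\le r\le\ell$ and they can be substituted for the variables, each at least once, to solve $\LL$ modulo $P_1$. In particular, two equal samples are bad. Let $A$ consist of the integers $x(v,y)$, where $y\in J$ is a clean sample for $v$ lying in no bad collection.

By Lemma~\ref{lem:riesz}(ii), the expected number of bad collections for $v$ with $r=\ell$ is $O(T^\ell Q^{-\zeta}/P_1)=o(T)$. If $r<\ell$, each sample has non-zero total coefficient, since $\LL$ has genus one. So by Lemma~\ref{lem:riesz}(i) the expected number is $O(T^{\ell-1}Q^{1/10}/P_1)=o(T)$. Hence, with high probability, every vertex has $(1\pm2\eps)T/C$ clean samples in $J$, and only $o(nT)$ samples lie in bad collections. By Lemma~\ref{lem:only}, the elements of $A$ coming from an independent set of $H'$ form an $\LL$-free set. Thus $|A|=(1\pm3\eps)nT/C$ and $\alpha(A)\ge\alpha(H)-O(\eps)$.

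For the upper bound put $M:=n^mP_0P_1^3$. Every mass of $\mu_v$ is a multiple of $1/M$, so $\mu_v$ is the image of the uniform measure under a map $y_v:[M]\to\Z_P$. We regard the samples for $v$ as uniform elements of $\{v\}\times[M]$. Let $\mathcal G$ be the hypergraph on $V'\times[M]$ in which $\{(v_i,\omega_i):i\in[\ell]\}$ is an edge whenever $e=(v_1,\dots,v_\ell)\in E'$ and $(y_{v_i}(\omega_i))_i$ lies in the support of $\nu_e$. The measure $\nu_e$ is $\prod_i\mu_{v_i}$ conditioned on this support, which has probability
\[
\theta_e=P^{-1}\prod_{j\text{ special for }e}p_jn^{1-\ell}\ge P^{-1}.
\]
So $e$ gives $\theta_eM^\ell$ edges of $\mathcal G$, and by (U3) these numbers differ by a factor of at most $2$.

The average degree of $\mathcal G$ is at least $M^{\ell-1}/(nP_0P_1)$. For $2\le j<\ell$, by (H1) and Lemma~\ref{lem:riesz}(i), any $j$ vertices lie in at most $M^{\ell-j}Q^{1/10}/P_1$ edges. Since $nP_0Q^{1/10}=o(T')$ and $nP_0P_1=o(T'^{\,\ell-1})$, Theorem~\ref{thm:containers} applies with $\tau=T'/M$ and with $\gamma/2$ in place of $\gamma$, where $\gamma$ is given by Proposition~\ref{prop:key}. It yields $\exp(O(nT'\log n))=\exp(o(nT))$ containers.

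Fix a container, and remove from it all $(v,\omega)$ with $y_v(\omega)\notin J$. Let $f_v(y)$ be the proportion of $\{v\}\times y_v^{-1}(y)$ that it contains, or $0$ if this set is empty. The container spans $\sum_e\theta_eM^\ell\Lambda_e(f)$ edges, so $\sum_e\Lambda_e(f)\le\gamma|E'|$. By Proposition~\ref{prop:key} it has density at most $(\alpha(H)+12\eps)/C$. By Hoeffding's inequality, it receives more than $(\alpha(H)+13\eps)nT/C$ samples with probability at most $\exp(-2\eps^2nT/C^2)$. So with high probability no container does.

By~\eqref{eq:split}, an edge of $\mathcal G$ among the samples that form $A$ gives a solution in distinct integers. Hence every $\LL$-free subset of $A$ corresponds to an independent set in $\mathcal G$, and so lies in a container. Thus $\alpha(A)\le\alpha(H)+O(\eps)$.
\end{proof}

\subsection{The case of genus at least two}\label{sec:genus2}

Here each vertex can be replaced by a bounded number of integers. We use a theorem of Otto~\cite{otto} on acyclic covers. Edges are now unordered, and the \emph{shadow} of a hypergraph is the graph joining any two vertices that share an edge.

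\begin{thm}\label{thm:otto}
For every finite hypergraph $X$ with an edge and every $N$, there are a finite hypergraph $\hat X$ with an edge and a map $\pi:V(\hat X)\to V(X)$ such that:
\begin{itemize}
\item[(i)] $\pi$ maps each edge of $\hat X$ bijectively to an edge of $X$;
\item[(ii)] for all edges $\hat s$ of $\hat X$ and $s'$ of $X$, there is an edge $\hat s'$ with $\pi(\hat s')=s'$ and $\pi(\hat s\cap\hat s')=\pi(\hat s)\cap s'$;
\item[(iii)] the shadow of $\hat X$ has no induced cycle of length between $4$ and $N$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:gadget}
For all $D$ and $k$ there is a finite non-empty set $S\subseteq\mathbb N^D$ such that:
\begin{itemize}
\item[(i)] for each $s\in S$ and $j\in[D]$, at least $k$ elements of $S$ agree with $s$ outside coordinate $j$;
\item[(ii)] in any non-empty set of at most $\ell$ elements of $S$, some element differs from all the others in one common coordinate.
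\end{itemize}
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:otto} with $N=\ell D$ to the complete $D$-partite $D$-uniform hypergraph with parts of size $k$. Then $\hat X$ is $D$-partite, and we let $S$ be its edge set. Property (i) follows from Theorem~\ref{thm:otto}(ii). The union of at most $\ell$ edges induces a chordal subgraph of the shadow, so this subgraph has a vertex $w$ whose closed neighbourhood is a clique. The clique has at most $D$ vertices, and it contains each of the chosen edges through $w$. So exactly one of them contains $w$.
\end{proof}

\begin{thm}\label{thm:encode2}
Let $\LL$ have genus at least two, and fix $\Delta\ge1$ and $\eps>0$. Given a graph $G=(V,E)$ of maximum degree at most $\Delta$, we can construct in polynomial time a set $A\subseteq\Z$ with $\alpha(G)\le\alpha(A)\le\alpha(G)+\eps$.
\end{thm}
\begin{proof}
Reordering the variables, partition $[\ell]$ into sets $X_1\ni1$ and $X_2\ni2$, on each of which the coefficients sum to zero. Take $S$ from Corollary~\ref{cor:gadget} with $D=2\Delta$ and $k\ge\Delta/\eps$. Orient the edges of $G$ and colour them properly with $D$ colours. Let $e(v,j)$ be the edge of colour $j$ at $v$; if there is none, let it be a new symbol. Put $\lambda(v,j):=c_2$ if $v$ is the tail of $e(v,j)$, and $\lambda(v,j):=-c_1$ otherwise.

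Greedily choose integers $\omega(e,w)$ of polynomial size, one for each edge or symbol $e$ and each coordinate value $w$ in $S$, that satisfy no non-zero linear relation with at most $\ell D$ terms and integer coefficients bounded by $(\sum_i|c_i|)^2$. Let $A$ consist of the integers
\[
x(v,s):=\sum_{j\in[D]}\lambda(v,j)\,\omega(e(v,j),s_j)\qquad(v\in V,\ s\in S).
\]
These are distinct, since two vertices share at most one edge and $D\ge2$.

Let $I$ be independent, and consider a non-trivial solution among the $x(v,s)$ with $v\in I$. For some $v$, the set of $s$ for which $x(v,s)$ has non-zero total coefficient is non-empty. By Corollary~\ref{cor:gadget}(ii), some such $s$ differs from all the others in a coordinate $j$. As $e(v,j)$ belongs to no other vertex of $I$, the coefficient of $\omega(e(v,j),s_j)$ is non-zero, a contradiction. Thus $\alpha(A)\ge\alpha(G)$.

Conversely, let $B\subseteq A$ be $\LL$-free and put $B_v:=\{s:x(v,s)\in B\}$. Consider an edge of colour $j$ from $u$ to $v$, and suppose that $s,s'\in B_u\cap B_v$ differ only in coordinate $j$. Put $x_1=x(u,s)$ and $x_2=x(v,s)$. Give the other variables in $X_1$ the value $x(u,s')$, and those in $X_2$ the value $x(v,s')$. Then
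\[
\sum_ic_ix_i=c_1\big(x(u,s)-x(u,s')\big)+c_2\big(x(v,s)-x(v,s')\big)=0,
\]
and this solution is non-trivial. So there are no such $s,s'$, and $|B_u\cap B_v|\le|S|/k$ by Corollary~\ref{cor:gadget}(i). For uniformly random $s\in S$, the set $\{v:s\in B_v\}$ therefore spans at most $|E|/k\le\eps|V|$ edges on average. Its expected size is $|B|/|S|$, so $|B|/|S|\le(\alpha(G)+\eps)|V|$.
\end{proof}

The two constructions together settle the remaining equations.

\begin{thm}\label{thm:invariant}
Let $\LL$ be translation-invariant. If \maxprob{} has a polynomial-time algorithm with constant performance ratio, then $\NP=\RP$. If moreover $\LL$ has genus at least two, then $\PP=\NP$.
\end{thm}
\begin{proof}
Let $G$ be a graph of maximum degree at most $\Delta$, so that $\alpha(G)\ge1/(\Delta+1)$. Apply Theorem~\ref{thm:encode2} or Theorem~\ref{thm:encode1} with $\eps=1/(2\Delta+2)$; in the latter case, represent each edge $uv$ by the tuple $(u,v,\dots,v)$. Then $\alpha(A)$ is within a factor $2$ of $\alpha(G)$. An algorithm with ratio $r$ thus approximates $\alpha(G)$ within ratio $4r$, whatever the value of $\Delta$. By Theorem~\ref{thm:afwz} we get $\PP=\NP$ for genus at least two. For genus one we get $\NP\subseteq\mathsf{BPP}$, which implies that $\NP=\RP$.
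\end{proof}

\section{Conclusions and open problems}

We have located the threshold for constant-factor approximation of \maxprob{} for every equation in at least three variables. It is $\rho(\LL)$ if $\LL$ is not translation-invariant, and infinite otherwise. Several questions remain.

First, we have evaluated $\rho(\LL)$ only for $(k,k')$-sum-free sets; in general we have just the bounds of Theorem~\ref{thm:alg}. This is related to the problem of determining $\kappa(\LL)$, raised in~\cite{MT}. Also, the algorithm of Theorem~\ref{thm:main} estimates $\opt(A)$, but we know how to output a subset only with the ratio given by Theorem~\ref{thm:alg}.

\begin{problem}
Determine $\rho(\LL)$ for other equations, such as $x+y=3z$, and find a rounding procedure that attains it.
\end{problem}

Secondly, our reduction for equations of genus one is randomised. We do not know whether a constant-factor approximation for progression-free subsets would imply that $\PP=\NP$.

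Finally, for translation-invariant equations one can ask how quickly the best ratio grows with $n=|A|$. The theorem of Koml\'os, Sulyok and Szemer\'edi~\cite{kss} gives the ratio $O(\sqrt n)$ for Sidon subsets and, together with Behrend's construction~\cite{behrend}, the ratio $\exp(O(\sqrt{\log n}))$ for progression-free subsets. It would be interesting to know whether either bound is close to optimal.

\end{document}
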